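\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\def\Mod{\mathrm{Mod}}
\def\Aut{\mathrm{Aut}}
\def\lk{\mathrm{lk}}
\def\C{\mathcal C}
\def\XX{\mathfrak X}
\def\AAA{\mathfrak A}
\def\BB{\mathfrak B}
\def\EE{\mathfrak E}
\def\Z{\mathbb Z}

\title{Finite rigidity of curve complexes from the five-punctured sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aramayona and Leininger that the curve complex of every orientable surface of finite type contains a finite rigid set. The argument is the same in every genus: it combines a computation with fifteen arcs on the five-punctured sphere, the connectivity of the pants graph, and compactness. In complexity at least two, it yields an exhaustion of the curve complex by finite sets that are rigid for all edge-preserving maps.
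\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected orientable surface of finite type. Its curve complex $\C(S)$ has a vertex for each isotopy class of essential simple closed curves, and a simplex for each collection of classes that can be realized disjointly. By work of Ivanov \cite{Ivanov}, Korkmaz \cite{Korkmaz} and Luo \cite{Luo}, the natural map $\Mod^\pm(S)\to\Aut(\C(S))$ from the extended mapping class group is onto with finite kernel, unless $S$ is the twice-punctured torus. Shackleton \cite{Shackleton} went on to treat simplicial self-maps that are {\em locally injective}, meaning injective on every vertex star, and Hern\'andez Hern\'andez \cite{HH2,HH3} and Irmak \cite{Irmak1,Irmak2} treated those that merely send edges to edges.

Aramayona and Leininger \cite{AL1} discovered that this rigidity is already present in a finite part of the complex. Our purpose is to give a simpler proof of their theorem:

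\begin{theorem}[\cite{AL1}]\label{T:main}
For each orientable surface $S$ of finite type, $\C(S)$ has a finite subcomplex $\XX$ such that every locally injective simplicial map $\XX\to\C(S)$ extends to an automorphism of $\C(S)$. The extension is unique modulo the pointwise stabilizer of $\XX$ in $\Aut(\C(S))$, which is finite.
\end{theorem}

Apart from the twice-punctured torus, the Ivanov--Korkmaz--Luo theorem translates this at once into the same statement with $\Mod^\pm(S)$ in place of $\Aut(\C(S))$. That translation is our only use of their theorem; the proof of Theorem \ref{T:main} does not depend on it, nor on its extensions.

Write $\xi(S)=3g-3+n$ if $S=S_{g,n}$ has genus $g$ and $n$ punctures. Theorem \ref{T:main} is elementary when $\xi(S)\le1$. In all other cases we prove more, recovering also the exhaustion theorem of \cite{AL2}:

\begin{theorem}\label{T:strong}
If $\xi(S)\ge2$, then $\C(S)$ is an increasing union of finite full subcomplexes $\XX_k$ such that every edge-preserving map $\XX_k\to\C(S)$ extends to a unique automorphism of $\C(S)$.
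\end{theorem}

The proof in \cite{AL1} treats spheres, tori, closed surfaces and punctured surfaces of higher genus in turn, the last with seven families of curves. Each time, it recovers intersection numbers and topological types from disjointness, and then builds a homeomorphism. Here that is done only for the five-punctured sphere (Section \ref{S:sphere}). For a general surface (Section \ref{S:general}) we find a finite set $\AAA$ from which every curve is reached by repeatedly adjoining a curve determined by earlier ones. If the stages of this process kept failing to be rigid, the offending maps would converge to a self-map of $\C(S)$ that is not an automorphism, and a pigeonhole argument on its iterates shows that there is no such map.

Several ingredients have appeared before. The reduction to complexity two, and the pentagon lemma of Section \ref{S:sphere}, are due to Luo \cite{Luo}. Enlarging a set by the curves it determines is an idea from \cite{AL1,AL2}, and our fifteen arcs form the rigid set used for $S_{0,5}$ in \cite{AL2}. Hern\'andez Hern\'andez \cite{HH1,HH3} proved, genus by genus, that such enlargements of a finite set exhaust $\C(S)$, and our use of half-twists in Lemma \ref{L:spheregen} follows his. Passing from one pants decomposition to the next through links of codimension two is modeled on Tits' rigidity argument for buildings \cite{Tits}. What we contribute is the uniform proof of generation (Lemma \ref{L:generate}) and the compactness argument that turns it into finite rigidity. We prove all the rigidity statements that we use.

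The sets in \cite{AL1} are explicit and have diameter at most two. Ours are explicit except for the number of enlargements, which compactness does not provide. This suggests:

\begin{question}
Is the number of enlargements needed in the proof of Theorem \ref{T:strong} bounded independently of $S$?
\end{question}

\section{Definitions}\label{S:defs}

We do not distinguish boundary components from punctures, curves from their isotopy classes, or sets of curves from the subcomplexes they span.

We first dispose of the case $\xi(S)\le1$. If $S$ is a sphere with at most three punctures, then $\C(S)$ is empty. For $S_{1,0}$, $S_{1,1}$ and $S_{0,4}$, the usual convention, followed in \cite{AL1}, makes $\C(S)$ the Farey complex. Its automorphism group $\mathrm{PGL}_2(\Z)$ acts simply transitively on ordered triangles, so Theorem \ref{T:main} holds with $\XX$ a triangle.

From now on $\xi=\xi(S)\ge2$, and we write $\C=\C(S)$ and $\Gamma=\C(S_{0,5})$. Two curves are {\em adjacent}, or {\em neighbors}, if they are distinct and disjoint. As $\C$ is a flag complex, we may regard it as a graph. A {\em morphism} is a map from a set of curves to $\C$ that takes adjacent curves to adjacent curves. Locally injective simplicial maps on full subcomplexes are morphisms, so Theorem \ref{T:strong} implies the remaining cases of Theorem \ref{T:main}.

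A {\em multicurve} $Q$ is a set of pairwise adjacent curves, and its {\em link} $\lk(Q)$ is the set of curves adjacent to every element of $Q$; thus $\lk(\emptyset)=\C$. Every multicurve lies in a {\em pants decomposition}, that is, a multicurve with $\xi$ elements. A morphism takes a multicurve to a multicurve of the same size.

Besides textbook facts about curves, arcs and twists \cite{FM}, we use two classical results:
\begin{enumerate}
\item[(A)] Any two pants decompositions are joined by a finite sequence of pants decompositions, each differing from the previous one in a single curve \cite{HT,HLS}.
\item[(B)] The hyperelliptic involution gives an isomorphism $\C(S_{1,2})\cong\Gamma$ \cite[Lemma 2.1]{Luo}.
\end{enumerate}

\begin{definition}
A multicurve $Q$ is {\em pentagonal} if $|Q|=\xi-2$ and $\lk(Q)\cong\Gamma$.
\end{definition}

\begin{lemma}\label{L:links}
If $|Q|=\xi-2$ and the multicurve $Q$ is not pentagonal, then $\lk(Q)$ is a complete bipartite graph. Every curve $\alpha$ of a pants decomposition $P$ has a {\em partner}: a curve $\beta\in P\setminus\{\alpha\}$ with $P\setminus\{\alpha,\beta\}$ pentagonal.
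\end{lemma}

\begin{proof}
The complexities of the components of $S\setminus Q$ add up to $2$. If two components have complexity $1$, then $\lk(Q)$ is complete bipartite, since distinct curves in one such component intersect. Otherwise one component is $S_{0,5}$ or $S_{1,2}$, and $Q$ is pentagonal by (B).

For the second statement, take $\beta$ on the frontier of the component of $S\setminus(P\setminus\{\alpha\})$ containing $\alpha$. Then $\alpha$ and $\beta$ lie in the same component of the complement of $P\setminus\{\alpha,\beta\}$, which therefore has complexity $2$.
\end{proof}

Two distinct vertices of $\Gamma$ have at most one common neighbor. Indeed, they fill the four-holed sphere cut off by any common neighbor $\gamma$, and the other side of $\gamma$ is a pair of pants.

\begin{definition}
Let $Q$ be pentagonal, and let $\gamma\in\lk(Q)$ be a common neighbor of distinct curves $\alpha,\beta\in\lk(Q)$. We say that $(Q,\alpha,\beta)$ {\em determines} $\gamma$; by the remark above, no other curve is adjacent to all of $Q\cup\{\alpha,\beta\}$.

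Given a set of curves $A$, put $A^0=A$, and let $A^{k+1}$ consist of $A^k$ and all curves determined by triples $(Q,\alpha,\beta)$ with $Q\cup\{\alpha,\beta\}\subset A^k$. The set {\em generated} by $A$ is $\langle A\rangle=\bigcup_kA^k$.
\end{definition}

If $A$ is finite then so is each $A^k$. If $B\subset\langle A\rangle$ then $\langle B\rangle\subset\langle A\rangle$. These constructions involve only the graph $\C$, so they commute with its automorphisms. When $S=S_{0,5}$ we have $Q=\emptyset$, and we are simply adjoining common neighbors of pairs.

\begin{lemma}\label{L:extend}
If a morphism $\phi:A^k\to\C$ agrees with $f\in\Aut(\C)$ on $A$, then it agrees with $f$ on $A^k$.
\end{lemma}

\begin{proof}
If the morphism $f^{-1}\phi$ fixes $Q\cup\{\alpha,\beta\}$ pointwise, then it fixes the only curve adjacent to all of that set. Now use induction.
\end{proof}

\section{The five-punctured sphere}\label{S:sphere}

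In this section $S=S_{0,5}$, viewed as the double of an ideal hyperbolic pentagon with vertices labeled cyclically by $\Z/5$. Each curve bounds a twice-punctured disk, and we identify it with the simple arc joining the two punctures in that disk. Adjacent curves correspond to arcs that are disjoint, endpoints included. Geodesic representatives of distinct arcs have disjoint interiors whenever some representatives do.

Let $e_i$ be the side of the pentagon joining $i+2$ to $i+3$, and let $d_i^+,d_i^-$ be the diagonals joining $i-1$ to $i+1$ in its two copies. Let $\EE$ be the set of five sides, and $\BB$ the set of all fifteen sides and diagonals. Writing $\sim$ for adjacency, we have
\[ e_i\sim e_{i+2},\qquad e_i\sim d_i^\pm,\qquad d_i^\pm\sim d_{i+1}^\mp. \]
In particular, $\EE$ is a $5$-cycle in $\Gamma$. Our goal is:

\begin{theorem}\label{T:sphere}
The finite sets $\BB^k$ exhaust $\Gamma$. Every morphism $\BB^k\to\Gamma$, and every morphism $\Gamma\to\Gamma$, is induced by a homeomorphism of $S_{0,5}$.
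\end{theorem}

We need two lemmas. The second is \cite[Lemma 4.2]{Luo}, which we reprove in terms of arcs.

\begin{lemma}\label{L:spheregen}
The set $\BB$ generates $\Gamma$. Moreover, for any adjacent $\alpha,\beta\in\Gamma$, there is a finite generating set each of whose elements is adjacent to $\alpha$ or to $\beta$.
\end{lemma}

\begin{proof}
Observe that
\begin{equation}\label{E:chain}
d_{i+1}^\mp\ \text{ is the common neighbor of }\ d_i^\pm\ \text{ and }\ e_{i+1}.
\end{equation}
As $5$ is odd, the sequence $d_i^+,d_{i+1}^-,d_{i+2}^+,\ldots$ runs through all ten diagonals. Hence $\langle\EE\cup\{d_i^+\}\rangle=\langle\BB\rangle$ for every $i$.

The half-twist $H_i$ about $e_i$, and likewise its inverse, fixes $e_i$, $e_{i\pm2}$ and $d_i^+$, and takes $e_{i\pm1}$ to diagonals. Therefore
\[ H_i^{\pm1}\langle\BB\rangle=\big\langle H_i^{\pm1}(\EE\cup\{d_i^+\})\big\rangle\subset\langle\BB\rangle. \]
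The $H_i$ generate $\Mod(S_{0,5})$, which is transitive on curves, so $\langle\BB\rangle=\Gamma$.

For the second statement, apply a homeomorphism so that $(\alpha,\beta)=(e_0,e_2)$. The set $\{e_0,e_2,e_3,e_4,d_0^+\}$ then works, because $e_1$ is the common neighbor of $e_3$ and $e_4$.
\end{proof}

\begin{lemma}\label{L:pentagon}
Let $a_i$, $i\in\Z/5$, be arcs with $a_i\sim a_{i+2}$ for all $i$. Then a homeomorphism of $S_{0,5}$ takes $e_i$ to $a_i$ for all $i$. In particular, the $a_i$ are distinct and have pairwise disjoint interiors.
\end{lemma}

\begin{proof}
Take geodesic representatives and regard the punctures as marked points. Removing a thin neighborhood of $a_3$ leaves a disk $D$ that contains $a_0$, $a_1$ and three marked points. Since $a_2$ misses the endpoints of $a_0$, it has at most one endpoint in $D$; so does $a_4$, which misses the endpoints of $a_1$. But $a_2$ and $a_4$ have four distinct endpoints, and only two marked points lie outside $D$. Thus $a_2$ has exactly one endpoint $x$ in $D$, and $a_4$ has exactly one endpoint $y\ne x$ in $D$. Call the third marked point $z$.

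Let $r\subset a_2$ and $s\subset a_4$ be the disjoint segments running from $x$ and $y$ until they first reach $\partial D$. Cutting $D$ along $r$ gives a disk with two interior marked points $y,z$. Up to isotopy there is just one arc joining them in this disk, and it is $a_0$. Likewise, $a_1$ is the only arc from $x$ to $z$ in $D\setminus s$. Cutting along both $r$ and $s$ gives a disk with $z$ in its interior and $x,y$ on its boundary. The radii from $z$ to $y$ and to $x$ therefore represent $a_0$ and $a_1$, so these arcs meet exactly in one common endpoint.

By symmetry the same holds for each pair $a_i,a_{i+1}$, while all other pairs are disjoint. So $a_0,\ldots,a_4$ form, in this order, an embedded circle through the five marked points. The lemma follows from the Schoenflies theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sphere}]
The first assertion is Lemma \ref{L:spheregen}. By Lemma \ref{L:extend}, it remains to show that every morphism $\phi:\BB\to\Gamma$ is induced by a homeomorphism. By Lemma \ref{L:pentagon}, we may assume that $\phi$ fixes each side. Every side lies on one of the $5$-cycles
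\[ (d_0^+,e_0,e_3,e_1,d_1^-)\qquad\text{and}\qquad(d_0^+,e_0,e_2,e_4,d_4^-). \]
Applying Lemma \ref{L:pentagon} to their images, we see that $\phi(d_0^+)$ is not a side and crosses no side. It is therefore a diagonal, and being adjacent to $e_0$, it is $d_0^+$ or $d_0^-$. After composing, if necessary, with the reflection exchanging the two pentagons, $\phi$ fixes $\EE\cup\{d_0^+\}$ pointwise. By \eqref{E:chain}, it then fixes every element of $\BB$.
\end{proof}

\begin{corollary}\label{C:dihedral}
Let $\alpha,\beta\in\Gamma$ be adjacent. The automorphisms of $\Gamma$ that fix $\alpha$ and $\beta$ act on the neighbors of $\beta$ through a subgroup of the infinite dihedral group.
\end{corollary}

\begin{proof}
By Theorem \ref{T:sphere}, they come from homeomorphisms preserving the four-holed sphere cut off by $\beta$. The neighbors of $\beta$ are the curves in this subsurface; parametrize them by slopes in $\mathbb Q\cup\{\infty\}$, with $\alpha=\infty$. Homeomorphisms act on slopes through $\mathrm{PGL}_2(\Z)$, where the stabilizer of $\infty$ is $\{t\mapsto\pm t+m\mid m\in\Z\}$.
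\end{proof}

\section{General surfaces}\label{S:general}

We now prove Theorem \ref{T:strong}. For a pants decomposition $P$ and $\alpha\in P$, let
\[ F(P,\alpha)=\lk(P\setminus\{\alpha\}) \]
be the set of curves that can take the place of $\alpha$, including $\alpha$ itself. For any $\beta\in P\setminus\{\alpha\}$, this is the set of neighbors of $\beta$ in $\lk(P\setminus\{\alpha,\beta\})$.

\subsection{A finite generating set}

\begin{lemma}\label{L:generate}
For every pants decomposition $P$ there is a finite set $\AAA_P$ with
\[ P\subset\AAA_P\subset\bigcup_{\alpha\in P}F(P,\alpha)\qquad\text{and}\qquad\langle\AAA_P\rangle=\C. \]
\end{lemma}

\begin{proof}
For each pentagonal $Q=P\setminus\{\alpha,\beta\}$, Lemma \ref{L:spheregen} gives a finite subset of $F(P,\alpha)\cup F(P,\beta)$ that generates the graph $\lk(Q)\cong\Gamma$. Let $\AAA_P$ be the union of $P$ and these sets. Then $\langle\AAA_P\rangle$ contains $\lk(Q)$ for every pentagonal $Q\subset P$. Since each $\alpha\in P$ has a partner, it contains each $F(P,\alpha)$. If $Q=P\setminus\{\alpha,\beta\}$ is not pentagonal, then $\lk(Q)$ is complete bipartite, and so equals $F(P,\alpha)\cup F(P,\beta)$. We conclude that
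\[ \lk(Q)\subset\langle\AAA_P\rangle\quad\text{for all }Q\subset P\text{ with }|Q|=\xi-2. \]

Suppose $P'$ differs from $P$ in one curve. For every $\alpha'\in P'$, the set $P'\setminus\{\alpha'\}$ contains such a $Q$, whence $F(P',\alpha')\subset\lk(Q)\subset\langle\AAA_P\rangle$. Thus $\langle\AAA_{P'}\rangle\subset\langle\AAA_P\rangle$. By (A) and induction, $\langle\AAA_P\rangle$ contains every pants decomposition, and hence every curve.
\end{proof}

Fix $P$ and $\AAA=\AAA_P$ for the rest of the paper. We will show that the sets $\AAA^k$, for large $k$, satisfy Theorem \ref{T:strong}.

\subsection{Compactness}

The first step is to transplant Theorem \ref{T:sphere} into $S$.

\begin{lemma}\label{L:local}
Let $Q$ be pentagonal and let $Y\subset\lk(Q)$ be finite. There is a finite set $Z\supset Q\cup Y$ such that, for every morphism $\phi$ defined on $Z$, the multicurve $\phi(Q)$ is pentagonal and $\phi|_Y$ extends to an isomorphism $\lk(Q)\to\lk(\phi(Q))$. Every morphism $\phi:\C\to\C$ restricts to an isomorphism $\lk(Q)\to\lk(\phi(Q))$.
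\end{lemma}

\begin{proof}
Identify $\lk(Q)$ with $\Gamma$, choose $k$ with $Y\subset\BB^k$, and put $Z=Q\cup\BB^k$. A morphism $\phi$ maps $\BB^k$, which contains a $5$-cycle, into $\lk(\phi(Q))$. So this link is not bipartite, and $\phi(Q)$ is pentagonal by Lemma \ref{L:links}. Both assertions now follow from Theorem \ref{T:sphere}.
\end{proof}

\begin{lemma}\label{L:finite}
There is a finite set $Z\supset\AAA$ such that the morphisms $Z\to\C$ have only finitely many restrictions to $\AAA$, up to postcomposition with $\Mod(S)$.
\end{lemma}

\begin{proof}
Write $\AAA=\bigcup_{\alpha\in P}A_\alpha$, where $A_\alpha=\AAA\cap F(P,\alpha)$. For each $\alpha\in P$, choose a partner $\beta$ and apply Lemma \ref{L:local} to $Q=P\setminus\{\alpha,\beta\}$ and $Y=A_\alpha\cup\{\beta\}$. Let $Z$ be the union of the resulting sets.

There are finitely many pants decompositions up to $\Mod(S)$, so it is enough to consider the morphisms $\phi:Z\to\C$ that agree on $P$ with a given morphism $\phi_0:Z\to\C$. Denote images under $\phi_0$ by primes.

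Fix $\alpha$, with $\beta$ and $Q$ as above. On $A_\alpha\cup\{\beta\}$, both $\phi$ and $\phi_0$ are restrictions of isomorphisms $\lk(Q)\to\lk(Q')$. Hence $\phi|_{A_\alpha}=g\circ\phi_0|_{A_\alpha}$ for some $g\in G$, where $G$ is the group of permutations of $F(P',\alpha')$ induced by automorphisms of $\lk(Q')$ fixing $\alpha'$ and $\beta'$. By Corollary \ref{C:dihedral}, $G$ embeds in the infinite dihedral group. The Dehn twist $T_{\alpha'}$ induces an element of $G$ of infinite order, which therefore generates a subgroup of finite index. So, for some integer $m_\alpha$, the map $T_{\alpha'}^{m_\alpha}\circ\phi|_{A_\alpha}$ belongs to a finite list that does not depend on $\phi$.

The twists about the other curves of $P'$ fix $F(P',\alpha')$ pointwise. Postcomposing $\phi$ with $\prod_{\alpha\in P}T_{\alpha'}^{m_\alpha}$ therefore puts all the restrictions $\phi|_{A_\alpha}$ into their finite lists at once.
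\end{proof}

\begin{lemma}\label{L:limit}
Let $\phi_1,\phi_2,\ldots$ be morphisms that agree on $\AAA$, and suppose that each curve lies in the domain of all but finitely many of them. Then $\phi_j(\gamma)$ is eventually constant for every curve $\gamma$, and the limit is a morphism $\C\to\C$. In particular, two morphisms $\C\to\C$ that agree on $\AAA$ are equal.
\end{lemma}

\begin{proof}
Since $\langle\AAA\rangle=\C$, it suffices by induction to treat a curve $\gamma$ determined by a triple $(Q,\alpha,\beta)$ on which $\phi_j$ is eventually constant, say with value $(Q',\alpha',\beta')$. Apply Lemma \ref{L:local} to $Y=\{\alpha,\beta,\gamma\}$. For large $j$, it shows that $Q'$ is pentagonal, that $\alpha'\ne\beta'$, and that $\phi_j(\gamma)$ is the curve determined by $(Q',\alpha',\beta')$. This curve does not depend on $j$.

The limit preserves adjacency because every $\phi_j$ does. For the last assertion, take a sequence alternating between the two morphisms.
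\end{proof}

The next lemma is a known result \cite{HH2,HH3,Irmak1,Irmak2}, but at this point it has a short proof.

\begin{lemma}\label{L:endo}
Every morphism $\Phi:\C\to\C$ is an automorphism.
\end{lemma}

\begin{proof}
Let $R$ be a pants decomposition and let $\alpha\in R$ have partner $\beta$. By Lemma \ref{L:local}, $\Phi$ maps the link of $R\setminus\{\alpha,\beta\}$ isomorphically onto the link of its image. Looking at the neighbors of $\beta$, we see that $\Phi$ maps $F(R,\alpha)$ onto $F(\Phi(R),\Phi(\alpha))$. Thus any pants decomposition differing from $\Phi(R)$ in one curve is again the image of a pants decomposition. By (A), $\Phi$ is surjective.

Applying Lemma \ref{L:finite} to the iterates of $\Phi$, we find $m>l$ and $h\in\Mod(S)$ with $\Phi^m=h\Phi^l$ on $\AAA$. By Lemma \ref{L:limit}, this equation holds on all of $\C$. As $\Phi^l$ is surjective, $\Phi^{m-l}=h$. So $\Phi$ is bijective, and its inverse $h^{-1}\Phi^{m-l-1}$ is a morphism.
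\end{proof}

\begin{proof}[Proof of Theorem \ref{T:strong}]
The sets $\AAA^k$ are finite, and they exhaust $\C$ by Lemma \ref{L:generate}. By Lemma \ref{L:extend}, an automorphism is determined by its restriction to $\AAA$. It remains to show that, for all large $k$, every morphism $\AAA^k\to\C$ extends to an automorphism.

Suppose instead that, for infinitely many $k$, some morphism $\phi_k:\AAA^k\to\C$ does not extend. Postcomposing with a mapping class does not affect this property. So by Lemma \ref{L:finite}, after passing to a subsequence, we may assume that all the $\phi_k$ agree on $\AAA$. Their limit $\Phi:\C\to\C$, given by Lemma \ref{L:limit}, is an automorphism by Lemma \ref{L:endo}. Each $\phi_k$ agrees with $\Phi$ on $\AAA$, and hence on $\AAA^k$ by Lemma \ref{L:extend}. This contradiction proves Theorem \ref{T:strong}, and with it Theorem \ref{T:main}.
\end{proof}

\end{document}
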